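# Signaling with Commitment: A Proof from the Joint Law

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boleslavsky and Shadmehr show that a sender who commits to his strategy in a signaling game can attain exactly the payoffs in the topological join of his interim payoff graphs. We derive this theorem from one identity, which exhibits the join as the range of a map on joint distributions of the state and the sender's action. In the same coordinates, an optimal commitment exists because a continuous function attains its maximum on a compact set. The proof uses no auxiliary lemma, no semicontinuity of interim payoffs, and no support condition on the prior. The characterizations for commitment to messages and actions, and to messages alone, follow in a few more lines.

## 1 Introduction

In signaling games, from Spence (1973) onward, an informed player's action both carries information and affects payoffs. Boleslavsky and Shadmehr (2023), henceforth BS, ask what this player can achieve if he binds himself to a rule of behavior while still uninformed. Their applications include grievance procedures and financial ratings.

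Concretely, a sender (he) announces a distribution $\pi(\cdot|\omega)$ over actions $s\in S$ for each state $\omega\in\Omega$. Nature draws the state from a prior $\mu_0$, and the action is drawn as announced. A receiver (she) sees the action, updates her belief, and responds. For each action, one can plot the sender's expected payoff against the receiver's posterior. The main theorem of BS, their Proposition 2, says that the attainable payoffs are found by averaging one point from each of these graphs. The set of such averages is the *join* of the graphs, and its upper boundary is the sender's value.

We prove this theorem by working with the joint distribution of the state and the action. Conditioning it on the state gives a strategy, and conditioning it on the action gives a point of the join. Every strategy and every point of the join arises in this way, so both directions of the theorem are obtained together. Moreover, the receiver's incentives are closed conditions on the joint distribution and her responses. This yields the existence of an optimum, which BS state without proof.

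We then treat the two benchmarks of BS that involve payoff-irrelevant messages. Commitment to messages and actions is the main theorem applied to a larger action set. Commitment to messages alone requires one further observation about the sender's incentive constraints.

Our argument draws on familiar ideas. The two factorizations of a joint distribution underlie the splitting lemma of Aumann and Maschler (1995) and the Bayes-plausibility condition of Kamenica and Gentzkow (2011), on which BS build. Optimizing over joint distributions subject to obedience inequalities follows Myerson (1982) and Bergemann and Morris (2016). Our compactness argument is the usual one for a Stackelberg leader whose follower breaks ties in his favor. Aybas and Turkel (2019) study persuasion with $k$ messages, which is the case of $k$ identical graphs. Koessler, Laclau, and Tomala (2025) characterize signaling equilibria geometrically and compare them with commitment, and Sawada et al. (2026) apply the join to deterrence. The three characterizations below are due to BS. Our contribution is a shorter proof of them, with the existence claims included.

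### 1.1 An Example

The idea can be seen in a numerical version of the grievance example of BS. A grievance is invalid with probability $0.3$. An organization earns $1$ by dismissing it and $0$ by addressing it, and loses $1/2$ if stakeholders retaliate. Let $\mu$ be their posterior probability that the grievance is invalid. They retaliate against dismissal if $\mu<1/2$, and against redress if $\mu>1/4$. Consider this table of probabilities.

| | dismiss | address |
|---|---|---|
| invalid | 0.3 | 0 |
| valid | 0.3 | 0.4 |

Read by rows, the table is a procedure: dismiss all invalid grievances and $3/7$ of the valid ones. Read by columns, it says that dismissal has probability $0.6$, posterior $1/2$, and payoff $1$, while redress has probability $0.4$, posterior $0$, and payoff $0$. Hence

$$(\text{prior},\text{payoff})=(0.3,\,0.6)=0.6\,(\tfrac12,1)+0.4\,(0,0).$$

Each column supplies one point, which lies on the graph for its own action. The proof consists of letting the table vary.

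## 2 Theory

**Preliminaries.** The state space $\Omega$ and the sender's action set $S$ are finite. The receiver's action set $A$ is a compact metric space. All three are nonempty. The sender's payoff $v(s,a,\omega)$ and the receiver's payoff $u(s,a,\omega)$ are continuous in $a$. These are the assumptions of BS. They also require the prior $\mu_0\in\Delta(\Omega)$ to have full support, which we do not need.

**Receiver's Response.** After action $s$ and at belief $\mu$, the receiver's best responses form the nonempty compact set
$$B(\mu,s)\equiv\arg\max_{a\in A}E_\mu[u(s,a,\omega)].$$
As in BS, she picks an element $\widehat a(\mu,s)$ that is best for the sender. His interim payoff is therefore
$$\widehat v(\mu,s)\equiv\max_{a\in B(\mu,s)}E_\mu[v(s,a,\omega)].$$

**Joint Laws.** A *joint law* is a distribution $p\in\Delta(\Omega\times S)$, which we view as a table with a row for each state and a column for each action. Let $\mu(\omega)$ be its row sums and $\lambda_s$ its column sums. Dividing each row by its sum gives a distribution $\pi(\cdot|\omega)$, and dividing each column by its sum gives a belief $\mu_s$. For a row or column of zeros, any distribution may be used. Thus

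$$\mu(\omega)\,\pi(s|\omega)\;=\;p(\omega,s)\;=\;\lambda_s\,\mu_s(\omega).\tag{1}$$

Conversely, either product defines a joint law for any choice of the distributions appearing in it.

**Sender's Problem.** At prior $\mu$, the strategy $\pi$ generates the joint law in (1). Action $s$ then has probability $\lambda_s$ and, if $\lambda_s>0$, leads to posterior $\mu_s$. The sender's expected payoff is
$$W(p)\equiv\sum_{s\in S}\lambda_s\,\widehat v(\mu_s,s).$$
A payoff is *attainable* if some strategy yields it at the prior $\mu_0$.

**Definition 1** (Graphs, Join, and Join Envelope). Let $\widehat v_s\equiv\{(\mu,\widehat v(\mu,s))\mid\mu\in\Delta(\Omega)\}$. The join of these graphs is
$$J\equiv\Big\{\sum_{s\in S}\lambda_s\,\big(\mu_s,\widehat v(\mu_s,s)\big)\;\Big|\;\lambda\in\Delta(S),\ \mu_s\in\Delta(\Omega)\text{ for all }s\Big\},$$
and the join envelope is $V^{jo}(\mu)\equiv\sup\{z\mid(\mu,z)\in J\}$.

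We can now state the main theorem of BS.

**Proposition 1** (Signaling with Commitment). *For every prior $\mu_0\in\Delta(\Omega)$:*

*(i) The attainable payoffs are exactly the numbers $z$ with $(\mu_0,z)\in J$.*

*(ii) Every representation $(\mu_0,z)=\sum_s\lambda_s(\mu_s,\widehat v(\mu_s,s))$ as in Definition 1 is realized by a strategy with payoff $z$. Under this strategy, action $s$ has probability $\lambda_s$ and, if $\lambda_s>0$, posterior $\mu_s$.*

*(iii) An optimal strategy exists, and its payoff is $V^{jo}(\mu_0)$.*

The proof, given in the Appendix, also explains why a join appears. The simplex $\Delta(\Omega\times S)$ is itself the join of its faces $\Delta(\Omega\times\{s\})$. The map that records the prior and the payoff sends the face for $s$ onto the graph $\widehat v_s$. It need not be affine within a face, but it preserves averages that take one point from each face. It therefore sends the join of the faces onto the join of the graphs.

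### 2.1 Extended Commitment

Suppose now that the sender commits to a distribution over pairs $(m,s)\in M\times S$ in each state. The receiver sees the pair, and $m$ does not enter payoffs. We take $M$ finite with $|M|\ge|\Omega|+1$. Since the answer is the same for all such $M$, it also covers finitely supported strategies on an infinite message space.

Write $con(\cdot)$ for the convex hull, and let $V^{co}(\mu)\equiv\sup\{z\mid(\mu,z)\in con(\bigcup_s\widehat v_s)\}$. The next result is Proposition 5 of BS.

**Proposition 2** (Extended Commitment). *When the sender commits to messages and actions:*

*(i) The attainable payoffs are exactly the numbers $z$ with $(\mu_0,z)\in con(\bigcup_s\widehat v_s)$, and $V^{co}(\mu_0)$ is attained.*

*(ii) If an optimal strategy uses $(m,s)$ with positive probability, and this pair induces posterior $\mu$, then $s$ maximizes $\widehat v(\mu,\cdot)$.*

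Messages supply extra copies of each graph, and the join of enough copies is the convex hull.

### 2.2 Pre-Persuasion

In the last benchmark, the sender commits only to a public experiment with finitely many outcomes. After its realization he learns the state, and an equilibrium of the ordinary signaling game is played at the resulting public belief.

Ties now affect the sender's incentives, so we make their treatment explicit. A *response rule* $R$ assigns to each $(\mu,s)$ a nonempty set $R(\mu,s)$ of lotteries over $B(\mu,s)$. Payoffs extend to lotteries by expectation. BS define pooling equilibria with the rule $R^0$, which permits only $\widehat a(\mu,s)$. Unrestricted perfect Bayesian equilibrium corresponds to the rule $R^*$, which permits every lottery over $B(\mu,s)$.

**Definition 2** (Equilibria and Pooling Graphs). Fix a rule $R$. An *equilibrium* consists of weights $\lambda\in\Delta(S)$, beliefs $\mu_s$, and responses $\alpha_s\in R(\mu_s,s)$ for all $s\in S$, such that
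$$\lambda_s\,\mu_s(\omega)\,\big[v(s,\alpha_s,\omega)-v(t,\alpha_t,\omega)\big]\ge0\qquad\text{for all }s,t\in S,\ \omega\in\Omega.\tag{2}$$
The public belief at which it is played and the sender's payoff form the point
$$\sum_{s\in S}\lambda_s\,\big(\mu_s,\;E_{\mu_s}[v(s,\alpha_s,\omega)]\big).\tag{3}$$
Let $\mathcal E$ be the set of all these points. The *pooling graph* $\widehat v^P_s$ consists of those that come from equilibria with $\lambda_s=1$.

By (1), the factor $\lambda_s\mu_s(\omega)$ is positive exactly when state $\omega$ has positive probability and the sender uses $s$ in that state. So (2) is the usual incentive constraint. As in BS, beliefs after unused actions are unrestricted. Under $R^0$, the sets $\widehat v_s^P$ are their pooling payoff graphs.

The next result is Proposition 6 of BS, for an arbitrary response rule. For this benchmark they assume that the supremum is attained.

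**Proposition 3** (Pre-Persuasion). *Under any response rule, the payoffs attainable with pre-persuasion are exactly the numbers $z$ with $(\mu_0,z)\in con(\bigcup_s\widehat v^P_s)$. Their supremum is therefore the concave envelope of the pooling graphs at $\mu_0$. Under $R^*$, it is attained.*

**Remark 1.** The same rule must govern the pooling graphs and the continuation play. Let $\Omega=A=\{0,1\}$ and $S=\{\text{in},\text{out}\}$. The receiver earns $1$ if $a=\omega$ and $0$ otherwise. The sender earns $0$ from "out." From "in" he earns $-1$ if $a=\omega$ and $3$ otherwise. At the uniform prior, pooling on "in" followed by a fair coin toss is an equilibrium under $R^*$, with payoff $1$. A pure best response, however, always names a state of positive probability, and in that state the sender prefers "out." Under $R^0$, every pooling payoff is therefore $0$.

### 2.3 What Is Simpler?

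**The characterization.** BS pass through an intermediate problem over Bayes-plausible belief systems. They prove that strategies give such systems and conversely (their Proposition 1), and then that such systems give points of the join and conversely (their Proposition 2). We replace these four verifications by computing the range of one map. Their argument is already elementary, and both proofs rest on Bayes' rule. The saving is that the joint law parametrizes the strategies and the join at once.

**Existence.** Part (iii) requires a maximizer, and $\widehat v$ can be discontinuous. The standard way to supply one is to prove that $\widehat v$ is upper semicontinuous, using Berge's theorem, and then to maximize over weights and posteriors. Kamenica and Gentzkow (2011) rely on this semicontinuity, as does the sketch in Aybas and Turkel (2019). We keep the receiver's responses among the variables, so the objective is continuous and no regularity of $\widehat v$ is needed.

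**The benchmarks.** For extended commitment, BS prove a separate result on which distributions of beliefs and actions can be induced (their Proposition 4). We do not need it. For pre-persuasion, we keep the key observation of their Lemma 2, that each action used in equilibrium supports a pooling equilibrium. In the form (2), it can be read directly from the constraints.

## 3 Conclusion

A strategy and a point of the join are two readings of the same table of probabilities. This gives the characterization of BS, and compactness of the set of tables and obedient responses gives an optimal commitment. BS ask how their belief-based approach relates to the obedience approach. For the results proved here, both are functions of the joint law: the former normalizes its columns, and the latter imposes inequalities on them.

Finiteness of $S$ enters our existence argument through the continuity of payoffs on $\Delta(\Omega\times S)\times A^S$. We do not treat a continuum of sender actions, for which that step would need to be replaced.

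## References

Aumann, R. J., and M. Maschler (1995). *Repeated Games with Incomplete Information*. MIT Press.

Aybas, Y. C., and E. Turkel (2019). "Persuasion with Coarse Communication." arXiv:1910.13547, revised version.

Bergemann, D., and S. Morris (2016). "Bayes Correlated Equilibrium and the Comparison of Information Structures in Games." *Theoretical Economics* 11, 487–522.

Boleslavsky, R., and M. Shadmehr (2023). "Signaling with Commitment." arXiv:2305.00777. Numbering refers to the version that includes pre-persuasion.

Kamenica, E., and M. Gentzkow (2011). "Bayesian Persuasion." *American Economic Review* 101, 2590–2615.

Koessler, F., M. Laclau, and T. Tomala (2025). "A Belief-Based Approach to Signaling." Working paper.

Myerson, R. B. (1982). "Optimal Coordination Mechanisms in Generalized Principal–Agent Problems." *Journal of Mathematical Economics* 10, 67–81.

Rockafellar, R. T. (1970). *Convex Analysis*. Princeton University Press.

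Sawada, H., R. Boleslavsky, K. W. Ramsay, and M. Shadmehr (2026). "Designing Signals for Deterrence." arXiv:2609.14625.

Spence, M. (1973). "Job Market Signaling." *Quarterly Journal of Economics* 87, 355–374.

## 4 Appendix: Proofs

**Proof of Proposition 1.** *Parts (i) and (ii).* For a joint law $p$ with state marginal $\mu$, put $\Phi(p)\equiv(\mu,W(p))$. Summing (1) over $s$ gives $\mu=\sum_s\lambda_s\mu_s$, so

$$\Phi(p)=\sum_{s\in S}\lambda_s\,\big(\mu_s,\widehat v(\mu_s,s)\big).$$

The weights and beliefs on the right of (1) are arbitrary, so the range of $\Phi$ is $J$. By the left of (1), the laws generated by strategies at $\mu_0$ are exactly those with $\mu=\mu_0$. This proves (i). For (ii), take the strategy $\pi$ in (1) for the law $p(\omega,s)=\lambda_s\mu_s(\omega)$.

*Part (iii).* Since $E_p[u(s,a_s,\omega)]=\sum_s\lambda_sE_{\mu_s}[u(s,a_s,\omega)]$, a plan $a\in A^S$ maximizes this expectation exactly when $a_s\in B(\mu_s,s)$ for every $s$ with $\lambda_s>0$. The largest value of $E_p[v(s,a_s,\omega)]$ among such plans is $W(p)$. Hence the sender's problem is to maximize the continuous function $E_p[v(s,a_s,\omega)]$ over the pairs $(p,a)$ such that $p$ has state marginal $\mu_0$ and

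$$E_p[u(s,a_s,\omega)]\ge E_p[u(s,b_s,\omega)]\qquad\text{for all }b\in A^S.$$

These pairs form a nonempty closed subset of the compact space $\Delta(\Omega\times S)\times A^S$. The maximum therefore exists, and by (i) it equals $V^{jo}(\mu_0)$. ∎

### 4.1 Extended Commitment

We use Carathéodory's theorem: in an affine space of dimension $d$, each point of $con(X)$ is a convex combination of at most $d+1$ points of $X$ (Rockafellar 1970, Theorem 17.1).

**Proof of Proposition 2.** *Part (i).* Apply Proposition 1 with action set $M\times S$. The graph of the action $(m,s)$ is $\widehat v_s$, so the join consists of the convex combinations that use at most $|M|$ points from each $\widehat v_s$. The graphs lie in an affine space of dimension $|\Omega|$, and $|M|\ge|\Omega|+1$. This join is therefore $con(\bigcup_s\widehat v_s)$, and both claims follow.

*Part (ii).* Suppose that $\widehat v(\mu,t)>\widehat v(\mu,s)$. In the convex combination given by the optimal strategy, replace the point $(\mu,\widehat v(\mu,s))$ by $(\mu,\widehat v(\mu,t))$. The result is a strictly higher point of the convex hull above $\mu_0$, which contradicts (i). ∎

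### 4.2 Pre-Persuasion

**Proof of Proposition 3.** *Step 1: attainable payoffs.* Apply (1) with the experiment's outcome in place of $s$. Experiments yield exactly the finite lists of weights and beliefs that average to $\mu_0$. Choosing an equilibrium at each belief of positive weight therefore yields exactly the points of $con(\mathcal E)$ above $\mu_0$.

*Step 2: reduction to pooling.* Take an equilibrium and an action $s$ with $\lambda_s>0$. Move all the weight to $s$, and keep every belief and response. The inequalities (2) for $s$ are divided by $\lambda_s$, and the others become $0\ge0$. The result is thus an equilibrium that pools on $s$. Hence (3) is a convex combination of pooling points, and
$$\bigcup_s\widehat v^P_s\;\subseteq\;\mathcal E\;\subseteq\;con\Big(\bigcup_s\widehat v^P_s\Big).$$
Taking convex hulls gives $con(\mathcal E)=con(\bigcup_s\widehat v^P_s)$.

*Step 3: attainment under $R^*$.* A lottery $\alpha_s\in\Delta(A)$ lies in $R^*(\mu_s,s)$ exactly when $E_{\mu_s}[u(s,\alpha_s,\omega)]\ge E_{\mu_s}[u(s,b,\omega)]$ for all $b\in A$. Together with (2), these inequalities define a closed subset of the compact space $\Delta(S)\times(\Delta(\Omega)\times\Delta(A))^S$, where $\Delta(A)$ has the weak topology. Its image $\mathcal E$ under the continuous map (3) is compact. So is $con(\mathcal E)$, because convex hulls of compact sets in finite dimension are compact (Rockafellar 1970, Theorem 17.2).

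It remains to check that $con(\mathcal E)$ has a point above $\mu_0$. Fix a state $\omega$, let every $\mu_t$ be the point mass at $\omega$, and choose any $\alpha_t\in R^*(\mu_t,t)$. Pooling on an action $s$ that maximizes $v(s,\alpha_s,\omega)$ satisfies (2). Thus $\mathcal E$ has a point above each vertex of $\Delta(\Omega)$. The part of $con(\mathcal E)$ above $\mu_0$ is therefore nonempty and compact, and it has a highest point. ∎
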